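\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Op}{Op}
\newcommand{\RR}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\sL}{\mathscr L}
\newcommand{\sS}{\mathscr S}
\newcommand{\sH}{\mathsf H}
\newcommand{\sM}{\mathsf M}

\begin{document}

\title[Lindblad evolution with friction]{The time scale of classical--quantum correspondence in Lindblad evolution with friction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galkowski and Zworski compared the Lindblad and Fokker--Planck evolutions in the Hilbert--Schmidt norm. With friction their bound grows exponentially in $\gamma t$, where $\gamma$ is the coupling to the environment. Under the same assumptions we remove that growth. Up to a power of $\log(1/h)$ and an $\cO(h^\infty)$ remainder, the \emph{relative} error for non-negative data is at most $h^{1/2}\max(1,\gamma^{-3/2})(1+\gamma t)^{1/2}$, as long as this is small. For mixtures of Gaussian states the estimate holds pointwise in phase space. Examples show that it is optimal in $h$, $\gamma$ and $t$, up to the logarithm. In particular, for $h^{1/3}\ll\gamma\le1$ the correspondence lasts until $t\approx\gamma^2/h$, and in general no longer.
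\end{abstract}

\maketitle

\section{Introduction}

The state of an open quantum system with $n$ degrees of freedom is a positive operator of unit trace on $L^2(\RR^n)$. If the environment has no memory, the state obeys the master equation of Gorini--Kossakowski--Sudarshan \cite{GKS} and Lindblad \cite{Lin},
\begin{equation}\label{e:L}
\partial_tA=\cL A,\qquad \cL A:=\frac ih[P,A]+\frac\gamma h\sum_{j=1}^J\Big(L_jAL_j^*-\tfrac12(L_j^*L_jA+AL_j^*L_j)\Big).
\end{equation}
Here $0<h<\frac12$ is the semiclassical parameter and $\gamma>0$ is the coupling strength. As $h\to0$, the Weyl symbol of $A(t)$ formally solves a Fokker--Planck equation. We determine, up to logarithms, how long the two evolutions stay close in the setting of Galkowski--Zworski \cite{GZ}.

\subsection{Assumptions and the classical evolution}
We write $z=(x,\xi)\in\RR^d$, $d=2n$, and $\Op(a)=a^{\rm w}(x,hD)$. The Schatten classes are denoted by $\sL_q$, so that $\|\Op(a)\|_{\sL_2}=(2\pi h)^{-n/2}\|a\|_{L^2}$. Let $P=\Op(p)$ and $L_j=\Op(\ell_j)$, $\ell_j=f_j+ig_j$, where $p,f_j,g_j$ are real and
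\begin{equation}\label{a1}
|\partial^\alpha p|\le C_\alpha,\quad|\alpha|\ge2,\qquad\qquad|\partial^\alpha\ell_j|\le C_\alpha,\quad|\alpha|\ge1.
\end{equation}
With $H_f=\partial_\xi f\cdot\partial_x-\partial_xf\cdot\partial_\xi$, the Fokker--Planck operator of \cite{GZ} is
\begin{equation}\label{e:Q}
\begin{gathered}
Qa=\nabla\cdot(va)+\varepsilon^2\nabla\cdot(B\nabla a),\qquad\varepsilon:=\sqrt{\gamma h},\\
v:=H_p+\gamma\sum_j(f_jH_{g_j}-g_jH_{f_j}),\qquad B:=\tfrac12\sum_j(H_{f_j}\otimes H_{f_j}+H_{g_j}\otimes H_{g_j}).
\end{gathered}
\end{equation}
We put $U(t):=e^{tQ}$. The other two hypotheses of \cite{GZ} are
\begin{equation}\label{a2}
B\ge c_0I>0,\qquad\qquad|\partial^\alpha g_j||\ell_j|+|g_j||\partial^\alpha\ell_j|\le C_\alpha,\quad|\alpha|\ge2.
\end{equation}
The friction $\mu:=\frac1{2i}\sum_j\{\ell_j,\bar\ell_j\}$ satisfies $\nabla\cdot v=2\gamma\mu$. Let $M_0:=\sup\mu$.

Take an $h$-independent $a_0\in C_c^\infty(\RR^{d})$ and define
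\begin{equation}\label{e:data}
A(t)=(2\pi h)^{n/2}e^{t\cL}\Op(a_0),\qquad a(t)=(2\pi h)^{n/2}U(t)a_0.
\end{equation}
For $h^{1/3}\le\gamma\le h^{-1}$, \cite[Theorem 1]{GZ} states that
\begin{equation}\label{e:GZ}
\|A(t)-\Op(a(t))\|_{\sL_2}\le Ce^{(M_0+C_0h)\gamma t}\,th^{\frac12}\gamma^{-\frac32}(1+\gamma)(1+t\gamma^{\frac32}h^{\frac12}).
\end{equation}
If $M_0>0$, this is useful only for $\gamma t\lesssim\log(1/h)$. At fixed coupling that is the scale of the Ehrenfest time.

\subsection{Long time propagation of $h$-independent observables}
Our estimates are stated in terms of
\begin{equation}\label{e:kappa}
\begin{gathered}
\eta:=h^{\frac12}\max(1,\gamma^{-\frac32}),\qquad M:=\max(M_0,0)+h,\\
\kappa(t):=\eta\,\log(1/h)\,\big(\log(1/h)+M\gamma t\big)^{\frac12}.
\end{gathered}
\end{equation}
The first one is a consequence of Theorem \ref{t:4} in \S\ref{s:agree}.

\begin{theo}\label{t:1}
Assume \eqref{a1} and \eqref{a2}, and let $A(t)$, $a(t)$ be given by \eqref{e:data}. For every $N$ there are $C,\kappa_0>0$ such that, for all $h$, $\gamma$ and $t\ge0$ with $\kappa(t)\le\kappa_0$,
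\begin{equation}\label{e:t1}
\|A(t)-\Op(a(t))\|_{\sL_2}\le C\kappa(t)\,\big\|U(t)|a_0|\big\|_{L^2}+Ch^N.
\end{equation}
In particular, if $a_0\ge0$ then
\begin{equation}\label{e:rel}
\|A(t)-\Op(a(t))\|_{\sL_2}\le C\kappa(t)\,\|\Op(a(t))\|_{\sL_2}+Ch^N.
\end{equation}
The constants do not change when $a_0$ is translated.
\end{theo}

\noindent{\bf Remarks.} 1. For any friction, $\kappa(t)$ is small when
\begin{equation}\label{e:range}
\gamma\gg h^{\frac13}\log(1/h),\qquad t\ll\frac{\min(\gamma^2,\gamma^{-1})}{h\log^2(1/h)}.
\end{equation}
For $M_0>0$ and $\gamma=1$, the time $\log(1/h)$ allowed by \eqref{e:GZ} becomes $h^{-1}/\log^2(1/h)$. For $\gamma=h^{1/4}$, the time $h^{-1/8}$ becomes $h^{-1/2}/\log^2(1/h)$. For short times \eqref{e:GZ}, which has no logarithms, can be the smaller bound.

\noindent 2. The term $h^N$ in \eqref{e:rel} is negligible whenever a fixed fraction of the classical mass lies in a ball of radius $h^{-C}$, by the Cauchy--Schwarz inequality.

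\noindent 3. Here is the idea of the proof. The $L^2$ energy estimate loses $e^{M_0\gamma t}$ because friction compresses volume. We use instead a weight $w\approx G/m$, where $m$ is a positive solution of the Fokker--Planck equation and $G$ is a positive solution of its adjoint, run backwards from the final time. In $L^2(w)$ the classical evolution is a contraction. To leading order $\cL-Q$ has the form $h^2\nabla\cdot(c\,\nabla^2)$, and it is controlled by the dissipation. Up to logarithms, the dissipation available to the solution by time $t$ is $1+M\gamma t$, and the error is $h^2\varepsilon^{-3}$ times its square root.

\subsection{Pointwise estimates for mixtures of Gaussian states}
The projection onto the coherent state centred at $z_0$ has the symbol $2^ne^{-|z-z_0|^2/h}$. For a probability measure $\lambda$ on $\RR^d$, possibly depending on $h$, put $a_\lambda(z):=2^n\int e^{-|z-z_0|^2/h}d\lambda(z_0)$.

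\begin{theo}\label{t:2}
Assume \eqref{a1} and \eqref{a2}. Let $A(t)=e^{t\cL}\Op(a_\lambda)=\Op(b(t))$ and $a(t)=U(t)a_\lambda$. For every $N$ there are $C,\kappa_0>0$, independent of $\lambda$, such that for $\kappa(t)\le\kappa_0$,
\begin{equation}\label{e:t2}
|b(t,z)-a(t,z)|\le C\kappa(t)\,a(t,z)+R(t,z),\qquad\|R(t)\|_{L^2}\le Ch^N.
\end{equation}
Consequently \eqref{e:rel} holds for these data.
\end{theo}

\noindent{\bf Remark.} The closest earlier result with friction is that of Hern\'andez--Ranard--Riedel \cite{HRR1} (see also \cite{HRR2}). They compare both evolutions with an auxiliary Gaussian mixture, in trace norm and in $L^1$, with error $Cth^{1/2}\max(\gamma^{-3/2},\gamma)$. The range \eqref{e:range} exceeds theirs by the factor $(\min(\gamma,1)/h)^{1/2}$, up to logarithms, though the norms are different. Without friction, Li \cite{Li} proved a direct trace norm comparison for $\gamma\ge1$, and Smith \cite{Sm} treated subelliptic diffusion. The bounds in all these papers grow linearly in $t$.

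\subsection{Optimality of the time scale}
Apart from the logarithms, \eqref{e:rel} cannot be improved for any size of the coupling.

\begin{theo}\label{t:3}
Let $n=2$. There are $c,C,\eta_0>0$ with the following property. Let $\mathscr P$ be any countable set of pairs $(h,\gamma)$ with $\eta\le\eta_0$. Then there exist $p,\ell_1,\dots,\ell_5$, independent of $h$, $\gamma$, $t$ and satisfying \eqref{a1}, \eqref{a2}, such that for each $(h,\gamma)\in\mathscr P$ and each integer $1\le k\le\eta^{-2}$,
\[
\|A(t)-\Op(a(t))\|_{\sL_2}\ \ge\ c\,\eta\sqrt k\,\|\Op(a(t))\|_{\sL_2}\ \ge\ h^C
\]
for some coherent initial state and some $t$ with $\gamma t\le Ck\log(1/h)$. The same holds for \eqref{e:data}, with $a_0$ a translate of a fixed non-negative function in $C_c^\infty$.
\end{theo}

At these times $\kappa(t)\le C\eta\sqrt k\log^{3/2}(1/h)$. Taking $k\approx\eta^{-2}$, we see that the correspondence can fail by the time $Ch^{-1}\min(\gamma^2,\gamma^{-1})\log(1/h)$. We do not determine the exact power of the logarithm in the breakdown time. The necessity of the restriction $\gamma\gtrsim h^{1/3}$, up to a logarithm, was shown in \cite{HRR3}, and the example given there is one ingredient of ours.

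In \S\ref{s:sym} we expand $\cL$ as an operator on symbols, and in \S\ref{s:semi} we estimate $e^{t\cL}$ on Schatten classes. The weights are constructed in \S\ref{s:cl}. The general theorem, which includes an expansion to all orders, is proved in \S\ref{s:agree}, and Theorem \ref{t:3} in \S\ref{s:low}. We use the Weyl calculus as presented in \cite[Chapter 4]{Zw}. Constants depend on $p$ and $\ell_j$ only through the constants in \eqref{a1} and \eqref{a2}.

\section{The Lindbladian acting on symbols}\label{s:sym}

For $L=F+iG$ with $F,G$ symmetric,
\begin{multline*}
LAL^*-\tfrac12(L^*LA+AL^*L)\\
=-\tfrac12[F,[F,A]]-\tfrac12[G,[G,A]]+\tfrac i2[G,FA+AF]-\tfrac i2[F,GA+AG].
\end{multline*}
Let $\#=\#_h$ be the Weyl product, and put $\sH_fu:=\frac ih(f\#u-u\#f)$ and $\sM_fu:=\frac12(f\#u+u\#f)$. On symbols, $\cL$ is then given by
\begin{equation}\label{e:Lsym}
\cL=\sH_p+\frac{\gamma h}2\sum_j(\sH_{f_j}^2+\sH_{g_j}^2)+\gamma\sum_j(\sH_{g_j}\sM_{f_j}-\sH_{f_j}\sM_{g_j}).
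\end{equation}
Replacing each $\sH_f$ by $H_f$ and each $\sM_f$ by $f$ gives $Q$.

Put $\|u\|_{k,q}:=\sum_{|\alpha|\le k}\|(h^{2/3}\partial)^\alpha u\|_{L^q}$. We say that an operator $\mathcal R$ on $\sS(\RR^d)$ is $\cO(h^s)$ if for each $k$ there are $k'$ and $C$ with $\|\mathcal Ru\|_{k,q}\le Ch^s\|u\|_{k',q}$ for all $1\le q\le2$. The space of functions bounded with all derivatives is denoted by $C_b^\infty$.

\begin{lemm}\label{l:exp}
Let $0<\gamma\le1$. For every $N$ there are a real $\chi\in C_c^\infty(\RR^d)$ and finitely many real vector fields $c_\alpha$ with the following properties. The fields $c_\alpha$ for $\alpha\ne0$, and $\gamma^{-1}c_\alpha$ for $\alpha=0$, are bounded in $C_b^\infty$. If
\[
\cF_0:=\sum_\alpha h^{\max(2,|\alpha|)}c_\alpha\partial^\alpha,\qquad\Pi u:=h^{-\frac{3d}4}\chi(h^{-\frac34}\,\cdot)*u,\qquad\cF:=\Pi\cF_0\Pi,
\]
and $S_0:=\nabla\cdot\cF_0$, $S:=\nabla\cdot\cF$, then
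\[
\cL=Q+S_0+\cO(h^N)=Q+S+\cO(h^N).
\]
The differential operator $Q+S_0$ is obtained by truncating the Weyl products in \eqref{e:Lsym}.
\end{lemm}

\begin{proof}
Write $H_f=\sum_if^i\partial_i$. For $I=(i_1,\dots,i_j)$ put $f^I=(\cdots(f^{i_1})\cdots)^{i_j}$ and $\partial_I=\partial_{i_1}\cdots\partial_{i_j}$. With $\sigma$ the symplectic form,
\[
f\#_hu(z)=\pi^{-d}\iint e^{-2i\sigma(y,y')}f(z+y)u(z+hy')\,dy\,dy',\qquad u\#_hf=f\#_{-h}u.
\]
Taylor's formula in $h$ gives
\begin{equation}\label{e:moyal}
f\#_hu=\sum_{j<\nu}\frac{(h/2i)^j}{j!}\sum_{|I|=j}f^I\partial_Iu+\frac{(h/2i)^\nu}{(\nu-1)!}\int_0^1(1-s)^{\nu-1}\sum_{|I|=\nu}f^I\#_{sh}\partial_Iu\,ds.
\end{equation}
Suppose that $|\partial^\alpha\phi(z,z')|\le C_\alpha\langle z-z'\rangle$ for all $\alpha$, and that $|s|\le1$. Integrating by parts in $y$ and $y'$, we find
\begin{multline}\label{e:osc}
\Big|\iint e^{-2i\sigma(y,y')}\phi(z+y,z+shy')u(z+shy')\,dy\,dy'\Big|\\
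\le C\sum_{|\alpha|\le2d+4}\int\langle y'\rangle^{-d-1}|(h\partial)^\alpha u(z+shy')|\,dy'.
\end{multline}
Derivatives in $z$ have the same form, so the operator on the left is $\cO(1)$.

Let $\sH_f^\nu$, $\sM_f^\nu$ be the operators obtained by dropping the remainder in \eqref{e:moyal}, where $\nu\ge4$. Let $(f,g)$ stand for $(f_j,g_j)$ or $(g_j,f_j)$. By \eqref{a1} and \eqref{e:osc}, the differences $\sH_p-\sH_p^\nu$, $\sH_f-\sH_f^\nu$ and $\sM_f-\sM_f^\nu$ are $\cO(h^{\nu/3-1})$, while $\sH_f$, $\sH_f^\nu$ and $\sM_f^\nu-f$ are $\cO(h^{-1})$. Also,
\[
\sH_g\sM_f-\sH_g^\nu\sM_f^\nu=\sH_g(\sM_f-\sM_f^\nu)+(\sH_g-\sH_g^\nu)(\sM_f^\nu-f)+(\sH_g-\sH_g^\nu)\circ f.
\]
The last term is $\cO(h^{\nu/3-1})$, because \eqref{a2} allows $\phi(z,z')=g^I(z)\partial^\beta f(z')$, $|I|=\nu$, in \eqref{e:osc}. Hence truncation changes \eqref{e:Lsym} by $\cO(h^{\nu/3-2})$.

Call the truncated operator $Q+S_0$. Since $\sum_i\partial_if^{iI}=0$, the operator $S_0$ is a real linear combination of the following terms, in which $|I|=j-1$, $|I'|=j'$ and repeated indices are summed:
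\begin{align*}
&h^{j-1}\partial_i(p^{iI}\partial_Iu),&&j\ge3,\\
&\gamma h^{j+j'-1}\partial_i\big(f^{iI}\partial_I(f^{I'}\partial_{I'}u)\big),&&j,j'\ge1,\quad j+j'\ge4,\\
&\gamma h^{j+j'-1}\partial_i\big(g^{iI}\partial_I(f^{I'}\partial_{I'}u)\big),&&j\ge1,\quad j+j'\ge3.
\end{align*}
The coefficients are bounded in $C_b^\infty$; when $j'=0$ this uses \eqref{a2}. An undifferentiated $u$ occurs inside the divergence only in the last line, which carries the factor $\gamma$. Thus $S_0$ has the stated form, and in particular $S_0=\cO(1)$.

Finally, choose $\chi$ with integral one and with vanishing moments of orders $1,\dots,\nu-1$. Then $\Pi=\cO(1)$ and $1-\Pi=\cO(h^{\nu/12})$, so $S-S_0=\cO(h^{\nu/12})$. It remains to take $\nu$ large.
\end{proof}

\section{The semigroup on Schatten classes}\label{s:semi}

We use the following facts from \cite[\S4]{GZ}. Under \eqref{a1}, $\cL$ generates a strongly continuous semigroup on $\sL_2$, the space $\Op(\sS)$ is a core, and $\|e^{t\cL}\|_{\sL_2\to\sL_2}\le e^{(M_0+C_0h)\gamma t}$.

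\begin{lemm}\label{l:schatten}
Uniformly in $1\le q\le2$,
\[
\|e^{t\cL}\|_{\sL_q\to\sL_q}\le e^{C(q-1)M\gamma t},\qquad\|\Op(u)\|_{\sL_q}\le Ch^{-n}\sum_{|\alpha|\le d+2}\|\partial^\alpha u\|_{L^q}.
\]
\end{lemm}

\begin{proof}
Multiply $p$ and $\ell_j$ by $\psi(z/\rho)$, where $\psi\in C_c^\infty$ is real and equals one near $0$. The resulting Lindbladians are bounded. Their semigroups are therefore completely positive and trace preserving \cite{Lin}, and so they contract $\sL_1$. These generators satisfy \eqref{a1} uniformly in $\rho\ge1$, and they converge to $\cL$ on $\Op(\sS)$ as $\rho\to\infty$. By the Trotter--Kato theorem the semigroups converge strongly on $\sL_2$. The trace norm is lower semicontinuous, so $e^{t\cL}$ contracts $\sL_1$. Interpolation with the $\sL_2$ bound gives the first estimate.

By \cite[Chapter 9]{DS}, $\|\Op(u)\|_{\sL_1}\le Ch^{-n}\sum_{|\alpha|\le d+1}\|\partial^\alpha u\|_{L^1}$. Hence the map $u\mapsto\Op((1-\Delta)^{-n-1}u)$ has norm at most $Ch^{-n}$ from $L^1$ to $\sL_1$, and also from $L^2$ to $\sL_2$. Interpolation gives the second estimate.
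\end{proof}

\section{Weights adapted to the classical dynamics}\label{s:cl}

In this section $0<\gamma\le1$. We fix a final time $T$ and a parameter $\Lambda\ge\log(1/h)$, and set
\begin{equation}\label{e:par}
r:=\varepsilon\Lambda^{-\frac12},\qquad\Theta:=\Lambda+M\gamma T,\qquad\kappa:=h^2r^{-3}(\Theta/\Lambda)^{\frac12}=\eta\Lambda\Theta^{\frac12}.
\end{equation}
For $\Lambda=\log(1/h)$ we have $\kappa=\kappa(T)$. We assume that $\kappa$ is small. Then $h$ is small and, since $M\ge h$,
\begin{equation}\label{e:sizes}
h^{\frac23}\le r\le h^{\frac12},\qquad T\le h^{-2}.
\end{equation}

The adjoint of $Q$ is $Q^*=-v\cdot\nabla+\varepsilon^2\nabla\cdot B\nabla$. Our assumptions give $\nabla v,B\in C_b^\infty$. By the Feynman--Kac formula, $U(t)$ and $e^{tQ^*}$ preserve positivity, $C_b^\infty$, and the spaces $\langle z\rangle^{-k}H^k$. Moreover $U(t)$ preserves integrals and $e^{tQ^*}1=1$. We write $|\zeta|_B^2=\langle B\zeta,\zeta\rangle$.

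We begin with a version of Hamilton's gradient estimate \cite{Ha}.

\begin{lemm}\label{l:grad}
Let $\omega>0$ satisfy $|\partial^\alpha\omega|\le C_\alpha\omega$. Let $y$ solve $\partial_ty=Qy$ or $\partial_ty=Q^*y$, with $y(0)/\omega\in C_b^\infty$ and $h^K\le y(0)/\omega\le h^{-K}$. Then, for small $h$,
\[
|r\nabla y(1)|\le C_K\,y(1).
\]
If in addition $|r\nabla y(0)|\le K'y(0)$, then $|r\nabla y(t)|\le C_{K,K'}\,y(t)$ for $0\le t\le1$. The constants do not depend on the seminorms of $y(0)/\omega$.
\end{lemm}

\begin{proof}
Let $\omega_t$ solve $\partial_t\omega_t=\pm v\cdot\nabla\omega_t$, $\omega_0=\omega$, with the upper sign for $Q$. For $t\le1$ the flow of $v$ has bounded derivatives of every positive order, so $|\partial^\alpha\omega_t|\le C_\alpha'\omega_t$. The function $\psi:=h^{K+1}y/\omega_t$ solves
\[
\cP\psi=c\psi,\qquad\cP:=\partial_t-V\cdot\nabla-\varepsilon^2B:\nabla^2,
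\]
where $c$ and $\nabla V$ are bounded in $C_b^\infty$. Hence $\psi(t)\in C_b^\infty$ and, by the maximum principle, $\phi:=\log\psi$ satisfies $-C\Lambda\le\phi\le0$.

Put $I:=\psi|\nabla\phi|^2$. Summing over $k$, we compute
\begin{align*}
\cP I&=cI+2\psi\,\partial_k\phi\,\big(\partial_kc+\partial_kV\cdot\nabla\phi+\varepsilon^2\partial_kB:(\nabla^2\phi+\nabla\phi\otimes\nabla\phi)\big)-2\varepsilon^2\psi|\nabla\partial_k\phi|_B^2\\
&\le C(1+\varepsilon^2|\nabla\phi|)I+C\psi,\\
\cP(\psi\phi)&=(1+\phi)c\psi-\varepsilon^2\psi|\nabla\phi|_B^2\le C\Lambda\psi-c_0\varepsilon^2I.
\end{align*}
Take $\tau=0$ for the first assertion and $\tau=1$ for the second, and let
\[
Z:=(t+\tau)\varepsilon^2I+C_1\psi\phi-C_2\Lambda e^{(1+\sup|c|)t}\psi.
\]
Choose $C_1$ and then $C_2$ large. Then $Z(0)\le0$, and $\cP Z\le0$ as long as
\begin{equation}\label{e:boot}
(t+\tau)\varepsilon^2\sup|\nabla\phi(t)|\le1.
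\end{equation}
During that time the maximum principle gives $Z\le0$, and so $(t+\tau)\varepsilon^2|\nabla\phi|^2\le C\Lambda$. The left side of \eqref{e:boot} is then at most $C\varepsilon^2/r\le Ch^{1/3}$. It is continuous in $t$, because $(\partial_t-V\cdot\nabla)\nabla\phi$ is bounded. Thus \eqref{e:boot} persists on $[0,1]$, and the lemma follows from $\Lambda/\varepsilon^2=r^{-2}$.
\end{proof}

Let $m_0$ be a smooth positive function with
\begin{equation}\label{e:m0}
|(r\partial)^\alpha m_0|\le K_\alpha m_0,\qquad\textstyle\int m_0\le K_0.
\end{equation}
Put $\varrho(z):=\langle z\rangle^{-d-2}$ and $\delta:=h^{N_1}$, where $N_1\ge2d+4$ is fixed. We propagate $m_0$ by $U(t)$, adding a small, slowly varying tail at integer times:
\[
m(0^-):=m_0,\qquad m(j):=m(j^-)+\delta\varrho*m(j^-),\qquad m(t):=U(t-j)m(j),\quad j\le t<j+1.
\]
We also choose $G_T\in C_b^\infty$ with
\begin{equation}\label{e:GT}
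\delta\le G_T\le\delta^{-1},\qquad|r\nabla G_T|\le KG_T,
\end{equation}
and put $G(t):=e^{(T-t)Q^*}G_T$.

\begin{lemm}\label{l:mG}
For $0\le t\le T$ we have
\begin{gather*}
|r\nabla m|\le C_*m,\qquad U(t)m_0\le m\le h^{-d},\qquad\|m-U(t)m_0\|_{L^1}\le C\delta h^{-2},\\
|r\nabla G|\le CG,\qquad\delta\le G\le\delta^{-1}.
\end{gather*}
\end{lemm}

\begin{proof}
Clearly $m\ge U(t)m_0$ and $\int m(t)=(1+\delta\int\varrho)^{\lfloor t\rfloor+1}\int m_0$. With \eqref{e:sizes} this gives the $L^1$ bound.

Let $K':=\max(dK_1,C_{N_1})$, where $K_1=\max_{|\alpha|=1}K_\alpha$ and $C_{N_1}$ comes from Lemma \ref{l:grad}. Suppose inductively that $|r\nabla m(j^-)|\le K'm(j^-)$ and that each $\partial^\alpha m(j^-)/m(j^-)$ is bounded. The function $\omega:=\varrho*m(j^-)$ satisfies $|\partial^\alpha\omega|\le C_\alpha\omega$ with universal constants. Since $m(j^-)$ varies by a bounded factor on balls of radius $r$, we have $m(j^-)\le C_{K'}r^{-d}\omega$. Hence $\delta\le m(j)/\omega\le h^{-d}$ for small $h$. Lemma \ref{l:grad} now gives the inductive hypothesis at $j+1$, and the gradient bound on $[j,j+1)$. The gradient and mass bounds imply $m\le Cr^{-d}\le h^{-d}$.

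The bounds on $G$ follow from the maximum principle and the same induction with $\omega=1$.
\end{proof}

Our weight is
\[
w:=\tilde G/\tilde m,\qquad\tilde m:=e^{2M\gamma t/\Theta}m^{1-1/\Theta},\qquad\tilde G:=G^{1-1/\Lambda}.
\]
It grows at most polynomially in $z$, and it jumps downwards at integer times. Since $\Theta\ge\Lambda\ge\log(1/h)$ and $M\gamma T\le\Theta$,
\begin{equation}\label{e:comp}
C^{-1}G\le\tilde G\le CG,\qquad C^{-1}m\le\tilde m\le C\max(m,\delta),\qquad|r\nabla w|\le Cw.
\end{equation}
We write $\|y\|_w^2=\int w|y|^2dz$. The next estimate is based on the general relative entropy identity (see \cite{MMP}). The fractional powers turn $m$ and $G$ into strict supersolutions, and this produces additional dissipation.

\begin{prop}\label{p:energy}
Let $y\in C^1([0,T];\sS)$ and $F\in C([0,T];\sS^d)$ be real, with $(\partial_t-Q)y=\nabla\cdot F$. Then
\[
\sup_{t\le T}\|y\|_w^2+\frac\Lambda\Theta\int_0^T\|r\nabla y\|_w^2\,dt\le C\|y(0)\|_{w(0)}^2+Cr^{-2}\int_0^T\|F\|_w^2\,dt.
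\]
\end{prop}

\begin{proof}
Since $\nabla\cdot v\le2M\gamma$, the chain rule gives, between integer times,
\[
(\partial_t-Q)\tilde m\ge\frac{\varepsilon^2}\Theta|\nabla\log\tilde m|_B^2\,\tilde m,\qquad(\partial_t+Q^*)\tilde G\le-\frac{\varepsilon^2}\Lambda|\nabla\log\tilde G|_B^2\,\tilde G,
\]
and
\[
(\partial_t-Q)\frac{y^2}{\tilde m}=\frac{2y}{\tilde m}\nabla\cdot F-\frac{y^2}{\tilde m^2}(\partial_t-Q)\tilde m-2\varepsilon^2\tilde m\,\Big|\nabla\frac y{\tilde m}\Big|_B^2.
\]
Put $X_1:=y\nabla\log\tilde m$, $X_2:=y\nabla\log\tilde G$ and $X_0:=\nabla y-X_1$, so that $\nabla(wy)=w(X_0+X_2)$. Integrating the last identity against $\tilde G$, we obtain
\[
\frac d{dt}\|y\|_w^2+c_0\varepsilon^2\Big(2\|X_0\|_w^2+\frac1\Theta\|X_1\|_w^2+\frac1\Lambda\|X_2\|_w^2\Big)\le2\|F\|_w\big(\|X_0\|_w+\|X_2\|_w\big).
\]
The right side is at most $c_0\varepsilon^2(\|X_0\|_w^2+\Lambda^{-1}\|X_2\|_w^2)+Cr^{-2}\|F\|_w^2$. We now use $\nabla y=X_0+X_1$ and $\varepsilon^2=\Lambda r^2$, and integrate in time. The jumps of $w$ have the favourable sign.
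\end{proof}

For higher derivatives we need a smooth weight. Let $\psi_r\ge0$ be a standard mollifier at scale $r$, and put $\hat w:=\exp(\psi_r*\log w)$. This weight also jumps downwards, and between jumps
\begin{equation}\label{e:what}
C^{-1}w\le\hat w\le Cw,\qquad|(r\partial)^\alpha\hat w|\le C_\alpha\hat w,\qquad|(\partial_t-v\cdot\nabla)\hat w|\le C\Lambda\hat w.
\end{equation}
The first two bounds follow from \eqref{e:comp}. For the third, the equations for $m$ and $G$ together with Lemma \ref{l:mG} give
\[
(\partial_t-v\cdot\nabla)\log w=\varepsilon^2\nabla\cdot W+\cO(\Lambda),\qquad|W|\le C/r.
\]
The convolution of the right side with $\psi_r$ is $\cO(\Lambda)$. Commuting the convolution with $v\cdot\nabla$ costs at most $Cr\sup|\nabla\log w|\le C$.

\section{Agreement of the two evolutions}\label{s:agree}

We can now state the general result, in the notation of \eqref{e:par}.

\begin{theo}\label{t:4}
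Assume \eqref{a1}, \eqref{a2}, $0<\gamma\le1$ and $\Lambda\ge\log(1/h)$. Let $m_0$ satisfy \eqref{e:m0}, and let $a_0\in\sS$ satisfy $|(r\partial)^\alpha a_0|\le K_\alpha m_0$. For all $N$ and $k$ there are $C,\kappa_0>0$ and an operator $S$ as in Lemma \ref{l:exp} for which the following holds. Define
\begin{gather*}
u(t):=e^{t(Q+S)}a_0,\qquad a^{(0)}(t):=U(t)a_0,\qquad a^{(j)}(t):=\int_0^tU(t-s)Sa^{(j-1)}(s)\,ds,
\end{gather*}
and $e_j:=u-\sum_{i<j}a^{(i)}$. If $\kappa\le\kappa_0$, then
\begin{equation}\label{e:t4a}
\|e^{T\cL}\Op(a_0)-\Op(u(T))\|_{\sL_2}\le Ch^N
\end{equation}
and, for $0\le j,|\alpha|\le k$,
\begin{equation}\label{e:t4b}
|(r\partial)^\alpha e_j(T)|\le C\kappa^j\,U(T)m_0+R,\qquad\|R\|_{L^2}\le Ch^N.
\end{equation}
If also $|v|\le K_0$ and $\int\langle z\rangle m_0\le K_0$, then $\sL_2$ and $L^2$ can be replaced by $\sL_1$ and $L^1$.
\end{theo}

For $r=h^\rho$ the expansion parameter is $\kappa=h^{2-3\rho}(1+Mh^{2\rho-1}T)^{1/2}$. In \cite[Theorem 4]{GZ} it is at least $h^{2-3\rho}T$, and there is an exponential prefactor.

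\begin{proof}[Proof of Theorems \ref{t:1} and \ref{t:2} assuming Theorem \ref{t:4}]
If $\gamma>1$, we replace $(p,\gamma,t)$ by $(p/\gamma,1,\gamma t)$. This changes neither the two evolutions nor $\kappa(t)$. So let $\gamma\le1$, $\Lambda=\log(1/h)$ and $T=t$, and let $N'$ be large.

For Theorem \ref{t:2}, Minkowski's inequality reduces us to $a_0=2^ne^{-|z-z_0|^2/h}$. Put $m_0:=a_0+h^{N'}\varrho(\cdot-z_0)$. We have
\[
|(r\partial)^\alpha a_0|\le C_\alpha\Lambda^{-|\alpha|/2}\langle(z-z_0)/\sqrt h\rangle^{|\alpha|}a_0.
\]
This is at most $Ca_0$ where $|z-z_0|^2\le4N'h\Lambda$, and at most $Ch^{N'}\varrho(z-z_0)$ elsewhere. Hence Theorem \ref{t:4} applies. The difference $U(T)m_0-a(T)$ is $\cO(h^{N'})$ in $L^1$ and, by Lemma \ref{l:mG}, at most $h^{-d}$ pointwise. It is therefore $\cO(h^N)$ in $L^2$. Now \eqref{e:t2} follows from \eqref{e:t4a} and \eqref{e:t4b} with $j=1$.

For Theorem \ref{t:1} put
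\[
m_0:=\Big(\sum_{|\alpha|<N'}|(r\partial)^\alpha a_0|^2+r^{2N'}\varrho^2\Big)^{\frac12}.
\]
The hypotheses of Theorem \ref{t:4} hold, since $|(r\partial)^\alpha a_0|\le C_\alpha r^{N'}\varrho$ for $|\alpha|\ge N'$. It remains to bound $\|U(T)m_0\|_{L^2}\le\|m(T)\|_{L^2}$. Taylor's formula and the equivalence of norms on polynomials of degree less than $N'$ give
\[
m_0(z)\le Cr^{-d}\int_{|z'-z|<r}|a_0(z')|\,dz'+Cr^{N'}\varrho(z).
\]
Take $G_T:=m(T)+\delta$, which satisfies \eqref{e:GT}. By Lemma \ref{l:mG}, $G(0)$ varies by a bounded factor on balls of radius $r$. Hence, for large $N'$ and $N_1$,
\begin{align*}
\|m(T)\|_{L^2}^2&\le\int G(0)m_0+Ch^{2N}\le C\int G(0)|a_0|+Ch^{2N}\\
&\le C\int m(T)\,U(T)|a_0|+Ch^{2N}.
\end{align*}
Thus $\|m(T)\|_{L^2}\le C\|U(T)|a_0|\|_{L^2}+Ch^N$, which gives \eqref{e:t1}. The last assertion of Theorem \ref{t:1} holds because \eqref{a1} and \eqref{a2} are translation invariant.
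\end{proof}

We turn to the proof of Theorem \ref{t:4}. All the operators involved are real, so we may take $a_0$ real. Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\hat w)$. For a function $y$, let $Y_j^2:=\sum_{|\beta|=j}\|(r\partial)^\beta y\|^2$, and define
\begin{gather*}
\cN_k(y)^2:=\sup_{t\le T}\sum_{j\le k}Y_j^2+\frac\Lambda\Theta\int_0^T\sum_{j=1}^{k+1}Y_j^2\,dt,\qquad D_k(y)^2:=\sum_{j\le k}Y_j(0)^2,\\
\Phi_k(F)^2:=r^{-2}\int_0^T\sum_{|\beta|\le k}\|(r\partial)^\beta F\|^2dt.
\end{gather*}
In this notation Proposition \ref{p:energy} says
\begin{equation}\label{e:E0}
(\partial_t-Q)y=\nabla\cdot F\quad\Longrightarrow\quad\cN_0(y)\le C\big(D_0(y)+\Phi_0(F)\big).
\end{equation}

\begin{lemm}\label{l:high}
For real $y\in C^1([0,T];\sS)$,
\begin{equation}\label{e:E1}
\Phi_k(\cF y)\le C\kappa\,\cN_{k+1}(y).
\end{equation}
If $(\partial_t-Q-\theta S)y=\nabla\cdot F$ with $\theta\in\{0,1\}$ and $F$ as in Proposition \ref{p:energy}, then
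\begin{equation}\label{e:E2}
\cN_k(y)\le C\big(\cN_0(y)+D_k(y)+\Phi_k(F)\big).
\end{equation}
\end{lemm}

\begin{proof}
1. Put $Z_0:=Y_0$ and $Z_j:=\gamma rY_0+Y_1+\dots+Y_j$ for $j\ge1$. Since $h^{3/4}\le r$, \eqref{e:what} gives $\|\partial^\alpha\Pi y\|\le Ch^{-3|\alpha|/4}\|y\|$. In a term of $\cF$ with $|\alpha|>2$, we let all but two of the derivatives $\partial^\alpha$ fall on the kernel of $\Pi$. The Leibniz rule then gives, for $|\beta|=j$,
\begin{equation}\label{e:F}
\|(r\partial)^\beta\cF y\|\le Ch^2r^{-2}Z_{j+2},\qquad\|[(r\partial)^\beta,\cF]y\|\le Ch^2r^{-1}Z_{j+1}.
\end{equation}
Since $\Lambda\gamma^2r^2T\le h\gamma T\le\Theta$, we also have
\begin{equation}\label{e:Z}
\frac\Lambda\Theta\int_0^T\gamma^2r^2Y_0^2\,dt\le\cN_0(y)^2.
\end{equation}
These two estimates and $\kappa^2=h^4r^{-6}\Theta/\Lambda$ prove \eqref{e:E1}.

2. We claim that for real $\phi\in\sS$,
\begin{equation}\label{e:skew}
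|\langle S\phi,\phi\rangle|\le Ch^2r^{-3}\big(\|r\nabla\phi\|^2+\|\phi\|^2\big).
\end{equation}
For any vector field $W$, integration by parts gives
\begin{equation}\label{e:div}
|\langle\nabla\cdot W,\phi\rangle|\le Cr^{-1}\|W\|\big(\|r\nabla\phi\|+\|\phi\|\big).
\end{equation}
This handles the terms of $\cF$ with $|\alpha|\le1$. It also handles those with $|\alpha|\ge3$, whose norms are at most $Ch^{3/2}\|\nabla\phi\|\le Ch^2r^{-1}\|\nabla\phi\|$.

A term with $|\alpha|=2$ contributes integrals $h^2\int c\,(\partial_j\partial_k\Pi\phi)\,\partial_i\Pi(\hat w\phi)\,dz$, with $c$ bounded in $C_b^\infty$. Write
\[
\partial_i\Pi(\hat w\phi)=\hat w\,\partial_i\Pi\phi+\Pi(\phi\,\partial_i\hat w)+[\Pi,\hat w]\partial_i\phi.
\]
For the first piece we use the identity
\[
2\,\partial_i\psi\,\partial_j\partial_k\psi=\partial_j(\partial_i\psi\,\partial_k\psi)+\partial_k(\partial_i\psi\,\partial_j\psi)-\partial_i(\partial_j\psi\,\partial_k\psi),\qquad\psi=\Pi\phi,
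\]
and integrate by parts. The result is at most $Ch^2r^{-1}\|\nabla\phi\|^2$. For the second piece, one integration by parts gives $Ch^2\|\nabla\phi\|(r^{-1}\|\nabla\phi\|+r^{-2}\|\phi\|)$. For the third we use
\[
\|\hat w^{-1}[\Pi,\hat w]\partial_i\phi\|\le Ch^{\frac34}r^{-1}\|\nabla\phi\|,\qquad\|\partial_j\partial_k\Pi\phi\|\le Ch^{-\frac34}\|\nabla\phi\|.
\]
This proves \eqref{e:skew}.

3. Let $\phi=(r\partial)^\beta y$ with $|\beta|=j$. Differentiating the equation, we get
\[
(\partial_t-Q-\theta S)\phi=\phi'+\nabla\cdot\big(\varepsilon^2W+\theta[(r\partial)^\beta,\cF]y+(r\partial)^\beta F\big),
\]
where $\phi':=[(r\partial)^\beta,v\cdot\nabla+2\gamma\mu]y$ and $W:=[(r\partial)^\beta,B]\nabla y$. Both have norm at most $CZ_j$. By \eqref{e:what} and ellipticity,
\[
\int(\partial_t\hat w)\phi^2dz+2\langle Q\phi,\phi\rangle\le-c_0\Lambda\|r\nabla\phi\|^2+C\Lambda\|\phi\|^2.
\]
We estimate the other terms by \eqref{e:F}, \eqref{e:skew} and \eqref{e:div}. Since $h^2r^{-3}\le1$ and $\Lambda$ is large, we obtain
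\begin{equation}\label{e:cacc}
\frac d{dt}Y_j^2+c\Lambda Y_{j+1}^2\le C\Lambda Z_j^2+Cr^{-2}\sum_{|\beta|=j}\|(r\partial)^\beta F\|^2.
\end{equation}

4. Integrate \eqref{e:cacc} in time for $j=1,\dots,k$ in turn, divide by $\Theta$, and use \eqref{e:Z}. This bounds the integral term in $\cN_k(y)$ as required by \eqref{e:E2}.

For the supremum, put $E:=\sum_{j\le k}s^jY_j^2$ with $0<s\le\frac12$. Then $\sum_{j\le k}s^jZ_j^2\le C_kE$, with $C_k$ independent of $s$, and $\sum_{j\le k}s^jY_{j+1}^2\ge s^{-1}(E-Y_0^2)$. For a small fixed $s$, \eqref{e:cacc} therefore gives
\[
E'+\Lambda E\le C\Lambda Y_0^2+Cr^{-2}\sum_{|\beta|\le k}\|(r\partial)^\beta F\|^2.
\]
Hence $\sup E\le E(0)+C\sup Y_0^2+C\Phi_k(F)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:4}]
We take $S$ from Lemma \ref{l:exp} with remainder $\cO(h^{N'})$. The exponents $N'$ and $N_1$ are large, depending on $N$ and $d$. Since $S$ is bounded on each space $\langle z\rangle^{-k}H^k$, we have $u\in C^1([0,T];\sS)$.

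1. \emph{Weighted estimates.} Apply \eqref{e:E2} with $\theta=1$ and $F=0$, then \eqref{e:E0} with $F=\cF u$, and then \eqref{e:E1}. This gives
\[
\cN_1(u)\le CD_1(u)+C\kappa\,\cN_1(u).
\]
So $\cN_1(u)\le CD_1(u)$ when $\kappa_0$ is small. By \eqref{e:E2} again, $\cN_l(u)\le CD_l(u)$ for any fixed $l$. By \eqref{e:comp},
\[
D_l(u)^2\le C\int G(0)m_0=C\int G_T\,U(T)m_0\le C\int G_T\,m(T).
\]
For $j\ge1$ we have $(\partial_t-Q)e_j=\nabla\cdot\cF e_{j-1}$ and $e_j(0)=0$. Hence \eqref{e:E0}--\eqref{e:E2} give $\cN_l(e_j)\le C\kappa\,\cN_{l+1}(e_{j-1})$. Since $e_0=u$, we conclude that for fixed $j$ and $\alpha$,
\begin{equation}\label{e:main}
\sup_{t\le T}\int\frac{G(t)}{\tilde m(t)}\,|(r\partial)^\alpha e_j(t)|^2dz\le C\kappa^{2j}\int G_T\,m(T)\,dz.
\end{equation}

2. \emph{Proof of \eqref{e:t4b}.} Let $\Omega:=\{m(T)<\delta^{1/2}\}$. Taking $G_T=1$ in \eqref{e:main} and using \eqref{e:comp}, we get $\|(r\partial)^\alpha e_j(T)\|_{L^2(\Omega)}^2\le C\delta^{1/2}$.

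For $z_0\notin\Omega$ take
\[
G_T(z):=\exp\big(-(C_*+1)\langle(z-z_0)/r\rangle\big)+\delta.
\]
Lemma \ref{l:mG} gives $\int G_Tm(T)\le Cr^dm(T,z_0)+C\delta\le Cr^dm(T,z_0)$. On the ball $|z-z_0|<r$ we have $G_T/\tilde m(T)\ge c/m(T,z_0)$. The Sobolev inequality on that ball and \eqref{e:main} now give
\[
|(r\partial)^\alpha e_j(T,z_0)|\le C\kappa^jm(T,z_0).
\]
By Lemma \ref{l:mG}, $m(T)-U(T)m_0$ is $\cO(h^N)$ in $L^1$ and in $L^2$. This proves \eqref{e:t4b}.

3. \emph{Proof of \eqref{e:t4a}.} Let $q:=1+1/\Theta$. Then $\tilde m$ is comparable to $m^{2-q}$, and $\|m\|_{L^q}\le C$. H\"older's inequality gives
\[
\|y\|_{L^q}^2\le\|m\|_{L^q}^{2-q}\int|y|^2m^{q-2}dz.
\]
So \eqref{e:main} with $G_T=1$, together with $r\ge h^{2/3}$, shows that $\|u(t)\|_{l,q}\le C$ for fixed $l$ and all $t\le T$. By Lemma \ref{l:schatten}, $e^{t\cL}$ is uniformly bounded on $\sL_q$ for $t\le T$. Duhamel's formula reads
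\[
e^{T\cL}\Op(a_0)-\Op(u(T))=\int_0^Te^{(T-t)\cL}\Op\big((\cL-Q-S)u(t)\big)\,dt.
\]
By Lemmas \ref{l:exp} and \ref{l:schatten}, the $\sL_q$ norm of the right side is at most $CTh^{N'-n-d-2}\le Ch^N$. That norm dominates the $\sL_2$ norm.

4. \emph{The last assertion.} Under the additional hypotheses, $Q^*\langle z\rangle$ is bounded. Hence $\int\langle z\rangle m(t)\le C(1+t)\le Ch^{-2}$. With $s:=1/(d+2)$, H\"older's inequality gives $\int m^{1-s}\le Ch^{-2}$. Since $1/\Theta\le s/2$ for small $h$, it follows that
\[
\int\tilde m(t)\le Ch^{-2},\qquad\int_\Omega\tilde m(T)\le Ch^{-2}\delta^{s/4}.
\]
The Cauchy--Schwarz inequality and \eqref{e:main} with $G_T=1$ then give $\|u(t)\|_{l,1}\le Ch^{-1}$ and $\|(r\partial)^\alpha e_j(T)\|_{L^1(\Omega)}\le Ch^N$. Step 2 now applies in $L^1$, and Step 3 applies with $q=1$.
\end{proof}

\section{Lower bounds on the error}\label{s:low}

To prove Theorem \ref{t:3} we make a wave packet perform a random walk. Each step takes time $\cO(\gamma^{-1}\log(1/h))$, and the quantum and classical step probabilities differ by about $\eta$. We first work with $n=1$, $\gamma\le1$ and coefficients which are piecewise constant in time. Throughout, $\Lambda=\log(1/h)$.

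\subsection{One step of the walk}
We identify a function $y$ with the operator $2\pi h\Op(y)$, whose trace is $\int y$. Errors $\cO(h^N)$ are measured in trace norm for the quantum evolution and in $L^1$ for the classical one. Both evolutions are contractions in these norms.

Fix an odd $f\in C_c^\infty(\RR)$ with $f(\xi)=\xi$ for $|\xi|\le1$. Fix also an odd $g\in C^\infty(\RR)$ with $g(x)=x$ for $|x|\le1$, $g(x+\pi)=-g(x)$, and $g>0$ on $(0,\pi)$. We use the jump functions $x$, $\xi$ and $\ell$, and run five stages:
\[
\begin{array}{c|c|c|c}
\text{stage}&p&\ell&\text{duration}\\\hline
1&g(x)f(\xi)&0&\frac12\log(1/\gamma)\\
2&\frac13f(\xi)^3&0&1\\
3&-g(x)f(\xi)&0&\frac12\log(1/\gamma)\\
4&-\gamma g(x)f(\xi)&f(\xi)+ig(x)&K\Lambda/\gamma\\
5&0&f(\xi)+ig(x)&K\Lambda/\gamma
\end{array}
\]
Stages 1--3 follow the pattern of \cite{HRR3}: squeezing, a cubic Hamiltonian, and stretching. Stage 4 sorts the mass by the sign of $x$, and stage 5 restores the shape of the packet. Put
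\[
\Gamma(z):=(2\pi h)^{-1}e^{-|z|^2/2h},\qquad z_\pm:=(\pm\pi,0),\qquad\Gamma_\pm:=\Gamma(\cdot-z_\pm).
\]

\begin{lemm}\label{l:step}
For every $N$ there are $K,\eta_0,c>0$ such that, for $\eta\le\eta_0$, the five stages map $\Gamma$ to
\[
\vartheta\,\Gamma_++(1-\vartheta)\,\Gamma_-+\cO(h^N).
\]
Here $\vartheta=\vartheta^{\rm q}$ for the quantum evolution and $\vartheta=\vartheta^{\rm c}$ for the classical one. Both numbers are $\frac12+\cO(\eta)$, and $|\vartheta^{\rm q}-\vartheta^{\rm c}|\ge c\eta$.
\end{lemm}

\begin{proof}
We use the following localization principle. Suppose that on some square $p$ agrees with a polynomial of degree at most three, and $\ell$ with an affine function. Let $y(t)$, $t\le h^{-1}$, solve the quantum or classical equation for this polynomial model. Assume that $\|y\|_{l,1}\le C$ for a sufficiently large $l=l(N)$. Assume also that, outside the square, $y$ and its derivatives of order at most $l$ are $\cO(h^\infty)$ in polynomially weighted $L^1$. Then $y$ agrees with the true solution up to $\cO(h^N)$. Indeed, on the square the differential operators $Q+S_0$ and $Q$ coincide with the model generators, so the claim follows from Lemmas \ref{l:exp} and \ref{l:schatten} and Duhamel's formula.

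\emph{Stages 1--3.} The model Hamiltonians are $x\xi$, $\xi^3/3$ and $-x\xi$. Let $\lambda(0)=1$, with $\dot\lambda/\lambda=1,0,-1$ in the three stages. Use the coordinates $X=\lambda x/\sqrt h$, $\Xi=\xi/(\lambda\sqrt h)$, and write the solution as $h^{-1}y(t,X,\Xi)$. The model equations become
\[
\partial_ty=\tfrac\gamma2(\lambda^2\partial_X^2+\lambda^{-2}\partial_\Xi^2)y+\mathbf 1_{\text{stage 2}}\;\eta\big(\Xi^2\partial_X-\tfrac\theta{12}\partial_X^3\big)y,
\]
with $\theta=1$ in the quantum case and $\theta=0$ in the classical case. Note that $\int\gamma\lambda^{-2}dt\le\int\gamma\lambda^2dt=2-\gamma$.

In stages 1 and 3 this is a heat flow of bounded total variance. In stage 2 the classical flow is
\[
y\mapsto\mathbb E\,y\Big(X+W_t+\eta\int_0^t(\Xi+\gamma W_s')^2ds,\ \Xi+\gamma W_t'\Big),
\]
where $W,W'$ are independent Brownian motions. The operator $\partial_X^3$ commutes with all the other terms, so the quantum flow differs from the classical one only by the Fourier multiplier $e^{-t\eta\partial_X^3/12}$. Hence the solutions and their derivatives in $\eta$ stay in bounded subsets of $\sS$. As $1\le\lambda\le h^{-1/6}$, the localization principle applies. At the end of stage 3 we have $\lambda=1$ and
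\begin{equation}\label{e:kick}
y^{\rm c}=y_0+\eta y_1,\qquad y^{\rm q}=y_0+\eta\big(y_1-\tfrac1{12}\partial_X^3y_0+\eta y_2\big).
\end{equation}
Here $y_0,y_1,y_2$ are bounded in $\sS$, and $y_0$ is a centred Gaussian density whose variance in $X$ is $3-\gamma$.

\emph{Stage 4, classical evolution.} In stages 4 and 5 we rescale time, so that $\gamma=1$ and the duration is $K\Lambda$. The process generated by $Q^*$ in stage 4 is
\[
dx=2g(x)f'(\xi)\,dt+\sqrt{h(1+f'(\xi)^2)}\,dW,\qquad d\xi=\sqrt{h(1+g'(x)^2)}\,dW'.
\]
Start it in $|z|\le\frac18$. Outside an event of probability $\cO(h^\infty)$, both martingale parts stay below $h^{1/4}$. Then $|\xi|\le\frac14$ throughout, and until $|x|$ reaches $1$,
\[
x_t=e^{2t}Z_t,\qquad Z_t:=x_0+\sqrt{2h}\int_0^te^{-2s}dW_s.
\]
The probability that $|x|$ has not reached $1$ by the time $K\Lambda/2$ is $\cO(h^{K-1/2})$. By the strong Markov property, the sign of $x$ at that hitting time is the sign of $Z_\infty$, except with probability $\cO(h^\infty)$. Afterwards $x$ follows $\dot x=2g(x)$ to within $\cO(h^{1/4})$ on each unit time interval. So within a bounded time it enters the interval $|x\mp\pi|\le\frac14$, and it stays there.

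The variable $Z_\infty$ is Gaussian with mean $x_0$ and variance $h/2$. Let $\chi_\pm$ be cutoffs equal to one on the squares of half side $\frac14$ about $z_\pm$, and supported in the squares of half side $\frac12$. Let $y$ range over a bounded subset of $\sS$, let $N'$ be large, and put
\[
y_h:=h^{-1}y(\cdot/\sqrt h),\qquad m_0:=h^{-1}\langle\cdot/\sqrt h\rangle^{-2N'-4}.
\]
With $\Psi$ the standard normal distribution function, we have shown that for large $K$,
\begin{gather*}
\int\chi_\pm U(K\Lambda)y_h=P_\pm(y)+\cO(h^{N'}),\qquad P_\pm(y):=\int y\,\Psi(\pm\sqrt2X)\,dX\,d\Xi,\\
\int(1-\chi_+-\chi_-)U(K\Lambda)m_0=\cO(h^{N'}).
\end{gather*}

\emph{Stage 4, quantum evolution.} The field $v$ is bounded, so the last assertion of Theorem \ref{t:4} applies to $y_h$ and $m_0$, with $\kappa\le h^{1/3}$. It shows that $y_h$ evolves to $\chi_+u+\chi_-u+\cO(h^N)$, where
\[
\|u\|_{l,1}\le C,\qquad P_\pm^{\rm q}(y):=\int\chi_\pm u=P_\pm(y)+\cO(h^{\frac13}).
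\]
The classical solution $U(K\Lambda)y_h=e_0-e_1$ obeys the same derivative bounds.

\emph{Stage 5.} Near $z_\pm$ the quantum and classical models are both given by the Ornstein--Uhlenbeck operator $y\mapsto\nabla\cdot((z-z_\pm)y)+h\Delta y$. Its flow contracts the data towards $z_\pm$ by the factor $e^{-t}$, and convolves with a Gaussian of variance $h(1-e^{-2t})$. So the localization principle applies to data supported in $\operatorname{supp}\chi_\pm$. For large $K$, such data evolve to their integral times $\Gamma_\pm$, up to $\cO(h^N)$. Thus stages 4 and 5 map $y_h$ to $\sum_\pm P^{\rm q}_\pm(y)\Gamma_\pm$ in the quantum case and to $\sum_\pm P_\pm(y)\Gamma_\pm$ in the classical case, up to $\cO(h^N)$.

\emph{Conclusion.} We apply this separately to $y_0$ and to the coefficients of $\eta$ in \eqref{e:kick}. The operator $Q+S$ preserves integrals, so $P_+^{\rm q}(y)+P_-^{\rm q}(y)=\int y+\cO(h^N)$. Stages 4 and 5 commute with $z\mapsto-z$, so $P_\pm^{\rm q}(y_0)=\frac12+\cO(h^N)$. Also $P_\pm(y_0)=\frac12$. Therefore $\vartheta^{\rm q}$ and $\vartheta^{\rm c}$ are $\frac12+\cO(\eta)$, and
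\[
\vartheta^{\rm q}-\vartheta^{\rm c}=-\tfrac\eta{12}P_+(\partial_X^3y_0)+\cO(\eta^2+\eta h^{\frac13}).
\]
A Gaussian integration gives $P_+(\partial_X^3y_0)=(2\pi)^{-1/2}(\frac72-\gamma)^{-3/2}$, which is bounded away from zero.
\end{proof}

\subsection{Many steps}
We start from the coherent state at $0$, or from a fixed smooth probability density supported in $|z|\le\frac12$. Running stage 5 with $-g$ in place of $g$ turns either datum into $\Gamma+\cO(h^N)$. We then run the five stages $k$ times, translating the coefficients by $\pi$ in $x$ after each round. The total time satisfies $\gamma t\le Ck\Lambda$.

The coefficients are $2\pi$-periodic in $x$, and $k\le\eta^{-2}\le h^{-1}$. By Lemma \ref{l:step}, the quantum symbol $b(t)$ and the classical solution $a(t)$ both have the form
\begin{equation}\label{e:binom}
\sum_{j=0}^k\binom kj\vartheta^j(1-\vartheta)^{k-j}\,\Gamma\big(x-(2j-k)\pi,\xi\big)+\cO(h^{N-1}).
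\end{equation}
The errors are $\cO(h^{N/2-1})$ in $L^2$. In the quantum case this follows from $\sL_1\subset\sL_2$. In the classical case it follows by interpolation, since Nash's bound \cite{Na} for the last stage gives $a(t)\le Ch^{-1}$.

The translates of $\Gamma$ are orthogonal up to $\cO(h^\infty)$, so it suffices to compare the binomial coefficients in $\ell^2$. Their Fourier series is $\phi_\vartheta(s)^k$, where $\phi_\vartheta(s)=1-\vartheta+\vartheta e^{is}$ and $\partial_\vartheta\log\phi_\vartheta=is+\cO(s^2)$. For $|s|\le c_1k^{-1/2}$ with $c_1$ small, we have $|\phi_\vartheta^k|\ge\frac12$ and $k|s|\eta\le c_1$. Hence $|\phi_{\vartheta^{\rm q}}^k-\phi_{\vartheta^{\rm c}}^k|\ge ck|s|\eta$ there, and
\[
\int_{-\pi}^\pi|\phi_{\vartheta^{\rm q}}^k-\phi_{\vartheta^{\rm c}}^k|^2ds\ge c\eta^2k^{\frac12},\qquad C^{-1}k^{-\frac12}\le\int_{-\pi}^\pi|\phi_{\vartheta^{\rm c}}^k|^2ds\le Ck^{-\frac12}.
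\]
We fix a large $N$. Parseval's identity then gives
\begin{equation}\label{e:low}
\|b(t)-a(t)\|_{L^2}\ge c\eta\sqrt k\,\|a(t)\|_{L^2},\qquad\|a(t)\|_{L^2}\ge c.
\end{equation}

For $\gamma>1$ we take the construction with coupling $1$ and run it $\gamma$ times faster. Then \eqref{e:low} still holds, but the Hamiltonians in the table are multiplied by $\gamma$.

\subsection{Removing the time dependence}
We add a degree of freedom $(s,\tau)$ which serves as a clock, a possibility mentioned in \cite{HRR3}. Making the clock very fast also removes the dependence of the coefficients on $h$ and $\gamma$.

\begin{proof}[Proof of Theorem \ref{t:3}]
Take the Hamiltonian $-\frac12\tau^2+p_1(s,x,\xi)$ and the five jump functions
\[
x,\qquad\xi,\qquad\tau,\qquad s+is^{-1}p_2(s,x,\xi),\qquad\ell(s,x,\xi).
\]
Here $p_1,p_2,\ell\in C_b^\infty$ are supported in $s\ge1$, and $p_1,p_2$ are real. Then \eqref{a1} and \eqref{a2} hold.

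Enumerate the countably many choices of $(h,\gamma)\in\mathscr P$, of $k$, and of the type of initial datum. To each choice assign an interval $[s_0,s_0+\omega t]$ to the right of the previous ones, where $t$ is the total time of the construction above and $\omega$ is large. Let $(p_{t'},\ell_{t'})$ be the entries of the table in force at time $t'\in[0,t]$. At $s=s_0+\omega t'$ we put $\ell=\ell_{t'}$ and
\[
(p_1,p_2)=(p_{t'},0)\ \text{ if }\gamma\le1,\qquad(p_1,p_2)=(0,p_{t'})\ \text{ if }\gamma>1.
\]
We cut these off smoothly within unit distance, in $s$, of the ends of each stage. The resulting functions are bounded in $C_b^\infty$, independently of all choices.

Let $c(t')$ solve $\partial_{t'}c=-\tau\partial_sc+\frac12\gamma h\Delta_{s,\tau}c$, with the same initial datum as $a$ and $b$. Then $c_\omega(t',s,\tau):=c(t',s-s_0-\omega t',\tau-\omega)$ solves the same equation. We claim that, for fixed $h$ and $\gamma$, the full quantum and classical solutions differ from $b\otimes c_\omega$ and $a\otimes c_\omega$ by $o(1)$ in $L^2$ as $\omega\to\infty$.

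All the factors are Schwartz functions. For $b$ this holds because its generator is a heat operator plus Weyl products with $C_b^\infty$ symbols, and such products are bounded on each space $\{y:z^\alpha\partial^\beta y\in L^2,\ |\alpha|+|\beta|\le l\}$.

Fix a time $t'$ interior to a stage, put $\bar s=s_0+\omega t'$, and translate $(\bar s,\omega)$ to the origin. As $\omega\to\infty$, the symbols $p_1$, $\ell$ and $\bar sp_2/s$ converge locally in $C^\infty$ to the values of $p_1$, $\ell$ and $p_2$ prescribed for time $t'$, while $p_2/s\to0$. All their derivatives are bounded by $C\langle s-\bar s\rangle$. So their Weyl products with a fixed Schwartz function converge in $\sS$. By \eqref{e:Lsym}, the imaginary part of the fourth jump function contributes
\[
\gamma\sH_{\bar sp_2/s}+\gamma\sH_{p_2/s}\circ(s-\bar s)+\gamma\partial_\tau\sM_{p_2/s}+\tfrac{\gamma h}2\sH_{p_2/s}^2.
\]
For $\gamma>1$ this tends to $\gamma\sH_{p_{t'}}$, which is the required Hamiltonian term. For $\gamma\le1$ it tends to zero.

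Hence $b\otimes c_\omega$ solves the Lindblad equation with an error which is bounded in $L^2$ and tends to zero for almost every $t'$. The same argument applies to $a\otimes c_\omega$ and $Q$. Duhamel's formula and dominated convergence prove the claim. The convergence is uniform in the values of the coefficients on the other intervals, so we can fix $\omega$ for each interval in turn.

It follows that the relative lower bound in \eqref{e:low} holds for the full system, with $c/2$ in place of $c$. The probability density $c(t)$ has second moments at most $h^{-C}$, so $\|c(t)\|_{L^2}\ge h^{C'}$. This gives the second inequality of the theorem. Finally, up to normalization, the initial datum is a coherent state or a translate of a fixed non-negative function in $C_c^\infty(\RR^4)$.
\end{proof}

\noindent{\bf Remark.} The factor $\log^{3/2}(1/h)$ cannot be removed from \eqref{e:t2}. Suppose that $\eta\le h^\nu$ for some $\nu>0$, and stop the construction after the first stage 3, at which time $\kappa(t)\approx\eta\Lambda^{3/2}$. For small $c_1$ we have $y_0\ge ch^{\nu/2}$ on the set $c_1\sqrt\Lambda\le X\le2c_1\sqrt\Lambda$, $|\Xi|\le1$. On that set \eqref{e:kick} gives $|y^{\rm q}-y^{\rm c}|\ge c\eta\Lambda^{3/2}y^{\rm c}$.

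\end{document}
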